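\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Zeros of Faber polynomials for Joukowski airfoils via Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levenberg and Wielonsky found the limit distribution of the zeros of the Faber polynomials of a Joukowski airfoil. It is carried by an arc, to which a loop is attached when the airfoil is thick. We give a short, self-contained proof that covers all airfoils at once. Jensen's formula, applied to two algebraic identities, gives the potentials of an image of the arcsine measure and of an image of arclength on the circle. Near every point but at most one, the limit measure has the same potential as one of these two measures, and this identifies it.
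\end{abstract}

\section{Faber polynomials and their zeros}

Let $K\subset\C$ be a continuum, not a point, whose complement $\Omega$ in the Riemann sphere is connected. Let $\Phi$ map $\Omega$ conformally onto the exterior of the unit circle $\T$, fixing $\infty$, and put $\Psi=\Phi^{-1}$. The {\it Faber polynomial} $F_n$ is determined by
$$F_n(z)-\Phi(z)^n=O(1/z),\qquad z\to\infty .$$
The map $\Phi$ is unique up to a rotation, which does not affect the zeros of $F_n$. We write $\mu_n$ for the probability measure with mass $1/n$ at each zero, counted with multiplicity.

Ullman \cite{U1} studied the limit points of these zeros, and Kuijlaars and Saff studied their distribution. Let $C_0$ be the set of values omitted by the Laurent series of $\Psi$ on its domain of convergence $\{|w|>\rho_0\}$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{KS}}; see also {\cite[Section 2]{Oh}}]
If $C_0$ has empty interior, then $\mu_n$ converges weak-* to $\frac1{2\pi}\Delta\log\limsup_n|F_n|^{1/n}$. If the interior of $C_0$ is connected, a subsequence converges to this measure.
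\end{theorem}

For many sets the limit is the equilibrium measure $\mu_K$. Levenberg and Wielonsky \cite[Theorems 3.1, 3.2, 4.1, 4.2]{LW} showed that for a Joukowski airfoil the full sequence converges to an explicit measure different from $\mu_K$. They treat four cases, according to the symmetry and the thickness of the airfoil. They locate individual zeros by sign changes and by Rouch\'e's theorem, cut out a shrinking disk about the point where the arc meets the loop, and check that $n-o(n)$ zeros have been found. We know of no other proof of their result.

In this note one argument replaces the four, and it neither locates nor counts zeros. Its first step, reading the limit potential from the dominant term in a sum of $n$-th powers, is standard. It is the method of \cite{KS}, and it is close to Sokal's proof \cite{So} of the Beraha--Kahane--Weiss theorem. That step leaves a Laplacian to be computed, which is usually done by finding the jumps of normal derivatives across curves. We avoid the computation by comparing with two measures whose potentials are given by Jensen's formula. The shapes of the arc and the loop come from the sign of one derivative and from intersecting a circle with a half-plane; this replaces the resultant and the continuity argument of \cite{LW}. None of the results just quoted is used below.

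Section 2 contains the algebra and the geometry, and Section 3 the theorem and its proof. Section 4 gives the additional statements for symmetric airfoils, and Section 5 the link with quadrature.

\section{The airfoil: set-up}

Let $J(\zeta)=\frac12(\zeta+1/\zeta)$. The {\it Joukowski airfoil} $K$ with parameters $R$ and $\theta$, where $R\cos\theta>1$, has the exterior map
$$\Psi(w)=J(aw+b),\qquad a=Re^{i\theta},\quad b=1-a .$$
Thus $\Re b<0$, and $R\cos\theta\le3/2$ means $\Re b\ge-1/2$. As in \cite{LW}, put
$$W(z)=z-b,\qquad V(z)=b^2+1-2bz .$$

For $z=J(\zeta)$, let $p=p(z)$ and $q=q(z)$ be the two numbers $1-\zeta^{\pm1}/b$, labelled so that $|p|\ge|q|$. Then
\begin{equation}\label{pq}
p+q=-\frac{2W}{b},\qquad pq=\frac{V}{b^2},\qquad (1-p)(1-q)=\frac1{b^2}.
\end{equation}
Hence $|p|$ and $|q|$ are continuous on $\C$, and $p^n+q^n$ is a polynomial in $z$. Near infinity $p=-a\Phi(z)/b$ and $q=1+O(1/z)$, so
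\begin{equation}\label{Qn}
F_n=(-b/a)^nQ_n,\qquad Q_n:=p^n+q^n-1=(-2z/b)^n+\cdots .
\end{equation}
This is Liesen's formula \cite{L}, which is also the starting point of \cite{LW}. Define
$$\cA=\{|p|=|q|\},\qquad \cA_b=\{|p|=|q|\ge1\},\qquad \cL_b^+=\{|p|=1\}.$$
Outside $S:=\cA_b\cup\cL_b^+$, one of the numbers $|p|,|q|,1$ is strictly larger than the other two.

To parametrize these sets, put, for $u\in[-1,1]$ and $\omega\in\T\setminus\{1\}$,
\begin{align*}
r(u)&=\sqrt{u^2-1+b^{-2}},& s(u)&=u+r(u),\\
\gamma(u)&=b\bigl(1-us(u)\bigr),& \lambda(\omega)&=J\bigl(b(1-\omega)\bigr).
\end{align*}
The square root is taken with argument in $(-\pi/2,\pi/2]$. It is continuous in $u$, because the radicand has constant imaginary part. The proof rests on two identities, valid for all $z\in\C$, in which $u=\cos t$:
\begin{align}
(p-e^{2it}q)(p-e^{-2it}q)&=\frac4{b^2}\bigl(z-\gamma(u)\bigr)\bigl(z-\gamma(-u)\bigr),\label{id1}\\
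(p-\omega)(q-\omega)&=\frac2b(\omega-1)\bigl(z-\lambda(\omega)\bigr).\label{id2}
\end{align}
Indeed, by (\ref{pq}) the left side of (\ref{id1}) is $4b^{-2}(W^2-u^2V)$, a quadratic in $z$ with roots $b(1-u^2)\mp bur(u)=\gamma(\pm u)$. The left side of (\ref{id2}) is linear in $z$ with slope $2(\omega-1)/b$, and it vanishes when $\zeta=b(1-\omega)$.

Since $s^2-2us=b^{-2}-1$, we also have
\begin{equation}\label{onarc}
W=-bus,\quad V=b^2s^2,\quad \{p,q\}=\{se^{it},se^{-it}\}\qquad\text{at }z=\gamma(u).
\end{equation}

\begin{lemma}\label{arc}
The set $\{u:|s(u)|\ge1\}$ is an interval $[\kappa,1]$ with $\kappa<1$, and $|s|$ increases strictly on it. The map $\gamma$ is a smooth bijection of $[\kappa,1]$ onto $\cA_b$, and $|p|=|q|=1$ can hold only at $\gamma(\kappa)$. Moreover $\gamma(\pm1)=\pm1$, and $\kappa=-1$ if and only if $R\cos\theta\le3/2$, in which case $\cA_b=\cA$.
\end{lemma}

\begin{proof}
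If $\Re r=0$, then $|s|^2=u^2-r^2=1-b^{-2}$. As $\Re b\ne0$, this forces $b$ to be real and $|s|<1$. So wherever $|s|\ge1$ we have $\Re r>0$, the function $s$ is smooth, and
\begin{equation}\label{mono}
\frac{d}{du}\log|s|=\Re\frac{s'}{s}=\Re\frac1r>0 .
\end{equation}
Thus once $|s|$ is at least $1$, it increases strictly from there on. At the endpoints $s(\pm1)=\pm1-1/b$, which gives $\gamma(\pm1)=\pm1$ and
$$|s(\pm1)|^2=1+\frac{1\mp2\Re b}{|b|^2}.$$
Hence $|s(1)|>1$, while $|s(-1)|\ge1$ exactly when $\Re b\ge-1/2$. The other claims follow because $\cA=\gamma([-1,1])$ by (\ref{id1}) and $|p(\gamma(u))|=|s(u)|$ by (\ref{onarc}).
\end{proof}

Next let
$$\Gamma=\{\omega\in\T:\ \Re\bigl(b^2(1-\omega)\bigr)>1/2\}.$$
The maximum of $\Re(b^2(1-\omega))$ on $\T$ is $\Re(b^2)+|b|^2=2(\Re b)^2$. So $\Gamma$ is empty if $R\cos\theta\le3/2$. Otherwise it is the open arc $(c_+,c_-)$ running counterclockwise from $c_+$ to $c_-$, where
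$$c_\pm=\frac{\overline b}{b}\,e^{\pm i\tau},\qquad \cos\tau=\frac{\Re(b^2)-1/2}{|b|^2},\qquad 0<\tau<\pi .$$
Its closure does not contain $1$.

\begin{lemma}\label{loop}
We have $|q(\lambda(\omega))|<1$ if and only if $\omega\in\Gamma$, and $\lambda$ is a bijection of $\Gamma$ onto $\cL_b^+\setminus\cA_b$ with inverse $p$. If $R\cos\theta>3/2$, then $\cL_b^+$ is a Jordan curve. It meets $\cA_b$ only at
$$i_b:=\gamma(\kappa)=\lambda(c_\pm)=b-\overline b\cos\tau ,$$
and it has a corner there.
\end{lemma}

\begin{proof}
At $z=\lambda(\omega)$ we have $\{p,q\}=\{\omega,\omega^*\}$, where $1/(1-\omega^*)=b^2(1-\omega)$ by (\ref{pq}). The map $x\mapsto1/(1-x)$ takes the unit disk onto the half-plane $\{\Re>1/2\}$, so $|\omega^*|<1$ exactly when $\omega\in\Gamma$. Since $\cL_b^+\setminus\cA_b=\{|p|=1>|q|\}$, and $z=\lambda(p(z))$ on this set, the first sentence follows.

For $\omega=c_\pm$ we get $|\omega^*|=1$, so $\lambda(c_\pm)=\gamma(\kappa)$ by Lemma \ref{arc}, and the curve closes up. At this point $\{p,q\}=\{c_+,c_-\}$, and the first equation in (\ref{pq}) gives the value of $i_b$. Finally $\lambda'(\omega)=\frac b2(\omega-\omega^*)/(1-\omega)$, so the two tangent vectors at $i_b$ are
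$$ic_\pm\lambda'(c_\pm)=\pm\frac{ib}2\,(c_+-c_-)\,\frac{c_\pm}{1-c_\pm}.$$
They are not parallel, since $c_\pm/(1-c_\pm)$ are distinct points of the line $\{\Re=-1/2\}$.
\end{proof}

In particular, $S$ is compact and has zero area.

\begin{remark}\label{notation}
This remark only matches our notation with that of \cite{LW}, where the result is expressed through
$$U=\frac{W}{V^{1/2}},\quad V(1)^{1/2}=1-b,\qquad\text{and}\qquad \phi_b(z)=\frac{b-z-\sqrt{z^2-1}}{b}.$$
There $\cA$ is the set where $W^2=u^2V$ for some $u\in[-1,1]$, and $i_b$ is its point with $|V|=|b|^2$. By (\ref{id1}) and (\ref{pq}) these agree with ours. By (\ref{onarc}), $V^{1/2}=-bs$ along $\cA_b$, so $\gamma=U^{-1}$ on $[\kappa,1]$.

For non-real $b$, the cut for $\phi_b$ is $\cA$. In this case (\ref{mono}) holds on all of $[-1,1]$, so $\cA$ is a simple arc. Off $\cA$ the holomorphic functions $\phi_b$ and $p$ coincide, because they do so near infinity. For real $b$ the cut is $[-1,1]$, so $\phi_b=1-\zeta/b$ with $|\zeta|>1$. Here $\zeta=b(1-\omega)$ has $|\zeta|^2=2\Re(b^2(1-\omega))$, which exceeds $1$ exactly when $\omega\in\Gamma$. In both cases, then, $\lambda=\phi_b^{-1}$ on $\Gamma$, the loop $\{|\phi_b|=1\}$ is $\cL_b^+$, and $c_\pm$ are the two boundary values of $\phi_b$ at $i_b$.
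\end{remark}

We write $\eta$ for normalized arclength on $\T$, $\mu_{[-1,1]}=du/(\pi\sqrt{1-u^2})$ for the arcsine measure, and $f_*\nu$ for the image of a measure $\nu$ under $f$. Two classical facts are needed. The first is Jensen's formula for a linear function,
\begin{equation}\label{jensen}
\int\log|x-\omega y|\,d\eta(\omega)=\log\max(|x|,|y|).
\end{equation}
For the second, let $\nu$ be a probability measure with $\int\log^+|\xi|\,d\nu(\xi)<\infty$, and put
$$h_\nu(z)=\int\log\Bigl|\frac2b(z-\xi)\Bigr|\,d\nu(\xi).$$
Then $\Delta h_\nu=2\pi\nu$ as distributions, by $\Delta\log|z|=2\pi\delta_0$ and Fubini's theorem. So {\it two such measures agree on any open set on which their potentials $h_\nu$ agree almost everywhere.}

\section{Zero distribution: all airfoils}

\begin{theorem}[Levenberg and Wielonsky]\label{main}
Let $R\cos\theta>1$. Every neighborhood of $S$ contains all the zeros of $F_n$ for large $n$, and the full sequence $\mu_n$ converges weak-* to
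\begin{equation}\label{limit}
\mu=\gamma_*\bigl(\mu_{[-1,1]}|_{[\kappa,1]}\bigr)+\lambda_*\bigl(\eta|_\Gamma\bigr),
\end{equation}
a measure whose support is $S$. In the notation of Remark \ref{notation}:
\begin{enumerate}
\item if $R\cos\theta\le3/2$, then $S$ is the arc $\cA$ from $-1$ to $1$, and
$$\mu=(U^{-1})_*(\mu_{[-1,1]});$$
\item if $R\cos\theta>3/2$, then $S$ consists of the arc $\cA_b$ from $i_b$ to $1$ and the loop $\cL_b^+$, and
$$\mu=(U^{-1})_*(\mu_{[-1,1]})|_{\cA_b}+(\phi_b^{-1})_*(\eta|_{(c_+,c_-)}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Off $S$ one term of $Q_n=p^n+q^n-1$ dominates, so
$$|Q_n|\big/\max(|p|,1)^n\to1\qquad\text{locally uniformly on }\C\setminus S.$$
Near infinity $|p|>|q|+1$, so no $Q_n$ vanishes there. This proves the first assertion.

Let $\nu$ be the weak-* limit of a subsequence of $\{\mu_n\}$. It is a probability measure on $S$, and it suffices to show that $\nu=\mu$. By (\ref{Qn}), $h_{\mu_n}=\frac1n\log|Q_n|$. For $z\notin S$ the function $\xi\mapsto\log|z-\xi|$ is continuous near $S$, so we may pass to the limit:
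\begin{equation}\label{hnu}
h_\nu=\log^+|p|\qquad\text{on }\C\setminus S,\text{ hence almost everywhere.}
\end{equation}
In particular $\nu$ has no atom, since $h_\nu(z)\to-\infty$ as $z$ tends to an atom.

Now let $\alpha=\gamma_*\mu_{[-1,1]}$ and $\beta=\lambda_*\eta$. Their potentials are defined, because $\gamma$ is bounded and $\lambda$ is rational. Take the logarithm of the modulus in (\ref{id1}) and average over $t\in[0,\pi]$. Then $e^{\pm2it}$ has distribution $\eta$ and $\pm\cos t$ has distribution $\mu_{[-1,1]}$. Do the same in (\ref{id2}), averaging over $\omega\in\T$. By (\ref{jensen}), the results are
\begin{equation}\label{hab}
h_\alpha=\log|p|,\qquad h_\beta=\log^+|p|+\log^+|q| .
\end{equation}

Comparing (\ref{hnu}) with (\ref{hab}), we find that
$$\nu=\alpha\ \text{ on }G:=\{|p|>1\},\qquad \nu=\beta\ \text{ on }H:=\{|q|<1\},$$
both sets being open. Their intersection misses $S$. Their union omits only points with $|p|=|q|=1$, and by Lemma \ref{arc} there is at most one of these. Therefore
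$$\nu=\alpha|_G+\beta|_H .$$
By Lemmas \ref{arc} and \ref{loop}, $\gamma^{-1}(G)$ is $[\kappa,1]$ up to an endpoint, and $\lambda^{-1}(H)=\Gamma$. So $\nu$ is the measure (\ref{limit}). The same lemmas show that its support is $S$, and with Remark \ref{notation} they give the two displayed forms.
\end{proof}

\begin{remark}
The consequences drawn in \cite{LW} follow quickly. At $z=\Psi(w)$ with $|w|\ge1$, one of $p,q$ equals $-aw/b$, so $|p|\ge|a/b|=|s(1)|$. On $S\setminus\{1\}$ we have $|p|<|s(1)|$ by Lemma \ref{arc}. Hence $S\setminus\{1\}$ lies in the interior of $K$. As $\mu_K$ is carried by $\partial K$, we have $\mu\ne\mu_K$ for every airfoil.

On the other hand, (\ref{hnu}) gives
$$\int\log|z-\xi|\,d\mu(\xi)=\log|a\Phi(z)/2|=\int\log|z-\xi|\,d\mu_K(\xi)$$
near infinity, and so on all of $\C\setminus K$ by harmonicity. For $R\cos\theta\le3/2$ the support of $\mu$ is a simple arc, which has empty interior and connected complement. Thus $\mu$ is then an {\it electrostatic skeleton} of $K$; see \cite{LR}.
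\end{remark}

\section{Zero distribution: the symmetric case}

For $\theta=0$, that is, for $b=1-R<0$, Theorems 3.1 and 3.2 of \cite{LW} contain some further information, which we now recover.

\begin{theorem}\label{real}
Let $\theta=0$. Then $\cA_b=[-1,1]$ if $R\le3/2$, and $\cA_b=[1/(2b),1]$ if $R>3/2$. On this segment
\begin{equation}\label{density}
d\mu(x)=\frac{1-bx}{1+b^2-2bx}\,\frac{dx}{\pi\sqrt{1-x^2}} .
\end{equation}
If $R\le3/2$, then for every $n\ge1$ the zeros of $F_n$ are simple and lie in $(-1,1)$.
\end{theorem}

\begin{proof}
On $[\kappa,1]$ the number $r^2$ is real and $\Re r>0$, so $s$ and $\gamma$ are real. Hence $\cA_b$ is the segment from $\gamma(\kappa)$ to $1$. For $R>3/2$ we have $\cos\tau=1-1/(2b^2)$, so $\gamma(\kappa)=1/(2b)$ by Lemma \ref{loop}. The density of $\mu$ on the segment is $U'/(\pi\sqrt{1-U^2})$. Since $U'=(1-bx)V^{-3/2}$ and $1-U^2=(1-x^2)/V$, this is (\ref{density}).

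For the last claim we use the sign-change argument of Ullman \cite{U2}, as does \cite{LW}. If $R\le3/2$, then $s\ge1$ on $[-1,1]$, since $s$ is real and continuous, $|s|\ge1$ and $s(1)>0$. By (\ref{onarc}),
$$Q_n(\gamma(\cos t))=2s(\cos t)^n\cos nt-1 .$$
This has the sign $(-1)^k$ at $t=k\pi/n$ for $k=0,\dots,n$, which yields $n$ distinct zeros in $(-1,1)$.
\end{proof}

\section{Equal-weight quadrature}

The link with Chebyshev quadrature noted in \cite[Section 5]{LW} can also be read from (\ref{hnu}). For fixed $n$ we have $Q_n=p^n(1+O(z^{-n-1}))$ at infinity, so $h_{\mu_n}-h_\mu=O(|z|^{-n-1})$. Expanding the logarithmic kernel in powers of $1/z$ gives
$$\int\xi^k\,d\mu_n(\xi)=\int\xi^k\,d\mu(\xi),\qquad k=0,\dots,n .$$
So for every airfoil the zeros of $F_n$ are the nodes of an equal-weight quadrature rule for $\mu$, exact up to degree $n$. When $-1/2\le b<0$, Theorem \ref{real} places the nodes in $(-1,1)$, and we recover Ullman's result \cite{U2} for the weight (\ref{density}).

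\end{document}
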